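\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Irregular scalar minimizers]{A short construction of scalar minimizers with maximal singular sets and no Meyers property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balci, Diening and Surnachev showed that minimizers of double phase and variable exponent energies can be discontinuous on a set of the largest possible dimension and can lack all higher integrability. We give a short proof. A single construction serves every $p>1$, and both kinds of irregularity come from integrating the gradient along one family of curves.
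\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short route to irregular minimizers of convex scalar functionals
\[
\F(w)=\int_\Omega\varphi(x,|\nabla w|)\,dx
\]
with smooth boundary values. The guiding example is the double phase integrand $t^p+a(x)t^q$ with a weight $a\in C^\alpha$.

The first examples are due to Zhikov \cite{Zhi86,Zhi95}. They are planar and have one singular point. Esposito, Leonetti and Mingione \cite{ELM04} extended them to all dimensions for $p<d<d+\alpha<q$. In the same range, Fonseca, Mal\'y and Mingione \cite{FMM04} obtained singular sets of dimension arbitrarily close to $d-p$, the upper bound valid for any $W^{1,p}$ function.

Balci, Diening and Surnachev removed the restriction $p<d<q$ by using Cantor sets, first for the Lavrentiev gap \cite{BDS20} and then for minimizers \cite{BDS23}. In the second paper they reached the dimension $d-p$ and showed that the Meyers property fails: the minimizer lies in no space $W^{1,s}$ with $s>p$. Their method has been adapted to differential forms \cite{BS23} and to nearly linear growth \cite{DDP24}. For regularity in the complementary range of exponents, see \cite{CM15,BCM18} and, for $p>d$, the recent work of H\"ast\"o and Ok \cite{HO26}.

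We reprove the main theorem of \cite{BDS23}. From that paper we keep the idea of comparing energies by means of a competitor $u$ and an auxiliary function $b$. Its separate subdimensional and superdimensional theories are replaced by one observation. We take $b$ to be the density of a family of curves joining the bottom of a cube to its top. A smooth function has to climb from one boundary value to the other along each curve, whereas the minimizer has too little gradient on the curves to do so. Hence the minimizer cannot be approximated in $W^{1,s}$, and for $p<d$ it must jump on many of the curves.

\subsection{Models}
Throughout, $d\ge2$ and $\Omega=(-1,1)^d$. The integrands are
\begin{align}
\varphi(x,t)&=t^p/p+a(x)\,t^q/q &&\text{(double phase)},\label{dp}\\
\varphi(x,t)&=\Phi_{-\beta}(t)+a(x)\,\Phi_\alpha(t) &&\text{(borderline double phase)},\label{bdp}\\
\varphi(x,t)&=t^{p(x)}/p(x) &&\text{(variable exponent)}.\label{ve}
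\end{align}
Here $\Phi_\xi(t)=t^p\log^\xi(e+t)$. As in \cite{BDS23}, integrands must be convex, so if $\Phi_\xi$ is not convex we replace it by any comparable convex function. For $\alpha\ge1$ we read $C^\alpha$ as $C^{\lfloor\alpha\rfloor,\alpha-\lfloor\alpha\rfloor}$. A point $x$ is a \emph{non-Lebesgue point} of $v$ if there is no $c\in\R$ with $\fint_{B_r(x)}|v-c|\to0$ as $r\to0$.

\subsection{Main results}
By a \emph{minimizer} we mean a bounded function of finite energy that has smooth boundary values and minimizes $\F$ among all $W^{1,1}(\Omega)$ functions with these boundary values. In particular it is a local minimizer. The main result is \cite[Theorem~1]{BDS23}.

\begin{theorem}[double phase]\label{T1}
Let
\[
p>1,\qquad\alpha\ge0,\qquad q>p+\alpha\max\Big\{1,\frac{p-1}{d-1}\Big\}.
\]
There is a weight $0\le a\in C^\alpha(\overline\Omega)$ such that \eqref{dp} has a minimizer $v\in W^{1,p}(\Omega)$ with the following properties.
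\begin{enumerate}
\item[(i)] $v\notin W^{1,s}_{\mathrm{loc}}(\Omega)$ for every $s>p$.
\item[(ii)] If $p<d$, there is a compact set $\Sigma\subset\Omega$ of non-Lebesgue points of $v$ with $\dim_{\mathcal H}\Sigma=d-p$.
\end{enumerate}
\end{theorem}

The same construction handles the other three models of \cite{BDS23}.

\begin{theorem}[borderline double phase]\label{T2}
Let $p>1$, $\alpha,\beta\in\R$, $\varkappa\ge0$ and $\alpha+\beta>p+\varkappa$. There is a weight $a\ge0$ with modulus of continuity $C\log^{-\varkappa}(e+1/t)$ such that \eqref{bdp} has a minimizer satisfying \textup{(i)} and \textup{(ii)}.
\end{theorem}

\begin{theorem}[piecewise constant variable exponent]\label{T3}
Let $1<p_-<p_+<\infty$. There is an exponent $p(\cdot)\colon\Omega\to\{p_-,p_+\}$ such that \eqref{ve} has a minimizer satisfying \textup{(i)} and \textup{(ii)} with $p=p_-$.
\end{theorem}

\begin{theorem}[continuous variable exponent]\label{T4}
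Let $p_0>1$, $\varkappa>0$ and
\[
\sigma(t)=\varkappa\,\frac{\log\log(e^3+1/t)}{\log(e+1/t)}.
\]
There are a compact set $K\subset\Omega$ in a coordinate hyperplane and an exponent $p(\cdot)\in C(\overline\Omega)\cap C^\infty(\overline\Omega\setminus K)$, equal to $p_0$ on $K$ and with modulus of continuity $C\sigma$, such that \eqref{ve} has a minimizer $v$ satisfying \textup{(i)} and \textup{(ii)} with $p=p_0$. Moreover, $v\notin W^{1,p(\cdot)+\varepsilon}(\Omega)$ for every $\varepsilon>0$.

If $\varkappa>\frac{p_0}2\max\{1,\frac{p_0-1}{d-1}\}$, one can also arrange that $|p(x)-p_0|\le\sigma(\dist(x,K))$.
\end{theorem}

\begin{remark}
The wording differs from \cite[Theorems~2 and~4]{BDS23} in two places. In the borderline model the minimizer is said there to lie in $W^{1,p}$. This follows from finite energy if $\beta\le0$. For $\beta>0$ we claim only finite energy, which is also what the argument in \cite{BDS23} gives. In Theorem~\ref{T4} we display the constant in front of $\sigma$, which the exponent built in \cite{BDS23} needs as well.
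\end{remark}

\subsection{Outline}
Section~\ref{S2} provides the minimizers and the Cantor sets. Section~\ref{S3} contains the construction and a conditional result, which is proved in Section~\ref{S4}. Theorems~\ref{T1} and~\ref{T3} are deduced in Section~\ref{S5}. Section~\ref{S6} is needed only for Theorems~\ref{T2} and~\ref{T4}. Section~\ref{S7} compares the proof with the original one.

\section{Definitions and auxiliary results}\label{S2}

We write $x=(\bar x,x_d)\in\R^{d-1}\times\R$. The constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on the scale $k$ or on the size $\eta$ of the boundary data.

\subsection{Variational problems}\label{S21}
Each of our integrands is convex and nondecreasing in $t$, vanishes at $t=0$, and is bounded below by $ct^{p_1}-C$ for some $p_1>1$. Let $g$ be smooth on $\overline\Omega$. The functions of finite energy in $g+W_0^{1,1}(\Omega)$ then lie in $g+W_0^{1,p_1}(\Omega)$. If there is one such function, the direct method shows that $\F$ attains its minimum on $g+W_0^{1,1}(\Omega)$. Truncation at $\min g$ and $\max g$ does not increase the energy, so the minimum is attained by a bounded function.

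\subsection{Cantor sets}
We use the classical sets defined by restricting binary digits; see \cite[Chapter~1]{BP17}.

\begin{lemma}\label{L:cantor}
Let $N\in\mathbb N$ and $h_k=2^{Dk}k^\ell$, where $0\le D<N$, $\ell\in\R$, and $\ell\ge0$ if $D=0$. There are a compact Lebesgue null set $E\subset[0,\frac14]^N$ containing $0$ and a probability measure on $E$ such that, for all $k\ge1$,
\begin{itemize}
\item $E$ is covered by $\lesssim h_k$ cubes of side $2^{-k}$;
\item every ball of radius $2^{1-k}$ has measure $\lesssim1/h_k$.
\end{itemize}
If $h_k\equiv1$, then $E=\{0\}$.
\end{lemma}

\begin{proof}
Let $f(k)=\frac1N\log_2h_k$. There is $k_0\ge3$ such that $0\le f(k)-f(k-1)\le1$ for $k\ge k_0$. Hence $I=\{k\ge k_0:\lfloor f(k)\rfloor>\lfloor f(k-1)\rfloor\}$ has $f(k)+O(1)$ elements in $[1,k]$. Let $E$ be the set of all sums
\[
\sum_{j\in I}2^{-j}\epsilon_j,\qquad\epsilon_j\in\{0,1\}^N,
\]
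and equip it with the distribution of this sum for independent, uniformly chosen $\epsilon_j$. The partial sum over $j\le k$ takes $\asymp h_k$ equally likely values in the lattice $2^{-k}\mathbb Z^N$, and the remainder lies in $[0,2^{-k}]^N$. This gives both estimates. The set is null because $h_k2^{-Nk}\to0$.
\end{proof}

\section{General framework}\label{S3}

Fix $p>1$ and $\gamma\in\R$. For Theorems~\ref{T1} and~\ref{T3} only $\gamma=2$ is used. Put
\[
\theta=\min\Big\{1,\frac{d-1}{p-1}\Big\}.
\]

\subsection{The contact set}
Define sequences $m_k$ and $n_k$ by
\[
m_k/n_k^{p-1}=2^{(d-p)k}k^{-\gamma},
\]
where we take $n_k\equiv1$ if $p<d$ or if $p=d$ and $\gamma\le0$, and $m_k\equiv1$ otherwise. Lemma~\ref{L:cantor} applies to $m_k$ with $N=d-1$, $D=(d-p)_+$, and to $n_k$ with $N=1$, $D=1-\theta$. It gives a set $K'\subset\R^{d-1}$ with measure $\mu$ and a set $K''\subset\R$ with measure $\nu$. Let
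\begin{gather*}
K=K'\times K'',\\
\rho=\min\{\dist(\bar x,K'),\tfrac12\},\qquad\delta=\dist(x_d,K''),\qquad R=\max\{\rho,\delta\}.
\end{gather*}
The functions $\rho,\delta,R$ are $1$-Lipschitz. In $\Omega$ we have $R\le1$ and $R\asymp\dist(x,K)$. Set
\[
S=\{x\in\Omega:2\rho\le\delta\},\qquad A_k=\{x\in\Omega:2^{-k}<R\le2^{1-k}\},\qquad S_k=S\cap A_k.
\]
The layers $A_k$, $k\ge1$, partition $\Omega\setminus K$. All estimates will be expressed through
\[
G_k=2^k/n_k,\qquad H_k=2^{(d-1)k}/m_k.
\]
The covering property gives $|A_k|\lesssim m_kn_k2^{-dk}$. Thus, for some $c\in\R$,
\begin{equation}\label{scales}
|A_k|\lesssim\frac1{G_kH_k},\qquad H_k=k^\gamma G_k^{p-1},\qquad G_k=2^{\theta k}k^c.
\end{equation}

\subsection{The competitor and the auxiliary function}
Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$. Define
\[
U(t,r)=\int\zeta\Big(\frac{t-z}r\Big)\,d\nu(z),\qquad u(x)=U(x_d,\rho),\qquad u_0(x)=U(x_d,\tfrac12),
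\]
with $U(t,0)=\nu((-\infty,t))$. The function $u_0$ is smooth. It equals $0$ on the bottom face $\{x_d=-1\}$ and $1$ on the top face $\{x_d=1\}$.

For $y\in K'$, let $b_y(\cdot,x_d)$ be the uniform probability density on the open ball in $\R^{d-1}$ with centre $y$ and radius $\delta/2$. Put $b_y=0$ where $\delta=0$, and define
\[
b(x)=\int b_y(x)\,d\mu(y).
\]

\begin{lemma}\label{L:ub}
\begin{enumerate}
\item[(a)] $u\in u_0+W_0^{1,1}(\Omega)$. Almost everywhere, $\nabla u=0$ on $\{\delta\ge\rho\}$ and $|\nabla u|\lesssim G_k$ on $A_k$. If $\gamma=2$, then $\nabla u\in L^p(\Omega)$.
\item[(b)] $b=0$ on $\Omega\setminus S$, and $b\lesssim H_k$ on $A_k$.
\item[(c)] If $s>p$ and $0\le\kappa<\theta(s-p)$, then every measurable $f\ge0$ satisfies
\begin{equation}\label{holder}
\int_\Omega fb\,dx\lesssim\Big(\int_SR^\kappa f^s\,dx\Big)^{1/s}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
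(a) On $\{\rho<\delta\}$ the function $u=\nu((-\infty,x_d))$ is locally constant. On $\{\rho>0\}$ it is locally Lipschitz, and differentiation under the integral gives
\[
|\nabla u|\lesssim\rho^{-1}\,\nu\big((x_d-\rho,x_d+\rho)\big).
\]
The right side vanishes if $\delta\ge\rho$. Otherwise $\rho=R$, and it is $\lesssim2^k/n_k=G_k$ on $A_k$. By \eqref{scales},
\[
\int_\Omega|\nabla u|\,dx\lesssim\sum_k\frac1{H_k}<\infty,\qquad
\int_\Omega|\nabla u|^p\,dx\lesssim\sum_k\frac{G_k^{p-1}}{H_k}=\sum_kk^{-\gamma}.
\]
Since $K'$ and $K''$ are null, almost every line parallel to an axis misses $K$, and $u$ is Lipschitz on such a line. Hence $u\in W^{1,1}(\Omega)$. Finally, $u=u_0$ near $\partial\Omega$, because $\rho=\frac12$ near the lateral faces, while both functions equal $0$ for $x_d<-\frac12$ and $1$ for $x_d>\frac34$.

(b) For $\delta>0$ we have $b=c_d\,\delta^{1-d}\mu(B_{\delta/2}(\bar x))$. Where this is positive, $2\rho<\delta=R$. So $b\lesssim2^{(d-1)k}/m_k=H_k$ on $A_k$.

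(c) Apply H\"older's inequality on $S$. With $s'=s/(s-1)$, part (b) and \eqref{scales} give
\[
\int_SR^{-\frac\kappa{s-1}}b^{s'}\,dx\lesssim\sum_k\frac{(2^{\kappa k}H_k)^{\frac1{s-1}}}{G_k}=\sum_k\big(2^{\kappa k}k^\gamma G_k^{p-s}\big)^{\frac1{s-1}}.
\]
The terms decay geometrically because $\kappa<\theta(s-p)$.
\end{proof}

\subsection{The conditional result}
The following statement involves no functional.

\begin{proposition}\label{P}
Let $\eta>0$ and let $v\in\eta u_0+W_0^{1,1}(\Omega)$ satisfy
\begin{equation}\label{small}
\int_\Omega|\nabla v|\,b\,dx\le\frac\eta8.
\end{equation}
Then $v\notin W^{1,s}(V)$ for every $s>p$ and every open set $V$ with $K\subset V\subset\Omega$. If $p<d$, there is a compact set $\Sigma\subset K$ of non-Lebesgue points of $v$ with $\dim_{\mathcal H}\Sigma=d-p$.
\end{proposition}

\section{Irregularity of minimizers}\label{S4}

We prove Proposition~\ref{P}. Dividing by $\eta$, we may assume $\eta=1$.

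\subsection{A family of curves}
For $y\in K'$ and $z\in\R^{d-1}$ with $|z|<\frac12$, let
\[
X(t)=X_{y,z}(t)=\big(y+\dist(t,K'')\,z,\ t\big),\qquad-1\le t\le1.
\]
This curve runs through $\Omega$ from the bottom face to the top face, with speed at most $2$. Since $K''$ is null, the definition of $b_y$ says that
\begin{equation}\label{density}
\fint_{|z|<1/2}\int_{-1}^1f(X_{y,z}(t))\,dt\,dz=\int_\Omega fb_y\,dx
\end{equation}
for Borel functions $f\ge0$. If $w\in u_0+C_0^\infty(\Omega)$, then
\[
1=w(X(1))-w(X(-1))\le2\int_{-1}^1|\nabla w(X(t))|\,dt.
\]
Averaging over $z$ and integrating against $d\mu(y)$, we get
\begin{equation}\label{climb}
1\le2\int_\Omega|\nabla w|\,b\,dx\qquad\text{for all }w\in u_0+C_0^\infty(\Omega).
\end{equation}

\subsection{Absence of higher gradient integrability}
Suppose that $v\in W^{1,s}(V)$ with $s>p$. Take $\psi\in C_0^\infty(V)$ with $\psi=1$ near $K$. Choose $f_j,g_j\in C_0^\infty(\Omega)$ with $f_j\to\psi(v-u_0)$ in $W^{1,s}$ and $g_j\to v-u_0$ in $W^{1,1}$, and put
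\[
w_j=u_0+f_j+(1-\psi)g_j.
\]
By \eqref{holder} with $\kappa=0$, and because $b$ is bounded where $\psi\ne1$, we have $\int_\Omega|\nabla(w_j-v)|\,b\,dx\to0$. So $v$ satisfies the inequality in \eqref{climb}. This contradicts \eqref{small}.

\subsection{Discontinuity}
Let $p<d$, so that $K''=\{0\}$ and $\delta=|x_d|$. Define
\[
J(y)=\int_\Omega|\nabla v|\,b_y\,dx,\qquad\Sigma'=\{y\in K':J(y)\le\tfrac14\},\qquad\Sigma=\Sigma'\times\{0\}.
\]
By Fatou's lemma $J$ is lower semicontinuous, so $\Sigma$ is compact. By \eqref{small} we have $\int J\,d\mu\le\frac18$, so $\mu(\Sigma')\ge\frac12$.

Since $m_k=2^{(d-p)k}k^{-\gamma}$, the coverings of Lemma~\ref{L:cantor} give $\dim_{\mathcal H}\Sigma\le d-p$. For each $D<d-p$ the same lemma gives $\mu(B_r)\lesssim r^D$ for all balls with $r\le1$. Every cover of $\Sigma'$ by such balls, of radii $r_i$, therefore has $\sum r_i^D\gtrsim\mu(\Sigma')\ge\frac12$. Hence $\dim_{\mathcal H}\Sigma=d-p$.

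Now fix $y\in\Sigma'$ and $0<r<\frac14$. For $w\in u_0+C_0^\infty(\Omega)$ and $r<\tau<2r$, integration along the two ends of the curve gives
\[
1\le|w(X(\tau))-w(X(-\tau))|+2\int_{r<|t|<1}|\nabla w(X(t))|\,dt.
\]
Average this uniformly over $z$, and over $\tau$ with weight $\tau^{d-1}$. The point $X(\tau)=(y+\tau z,\tau)$ is then uniformly distributed in the truncated cone
\[
T=\{x:|\bar x-y|<x_d/2,\ r<x_d<2r\},
\]
and $X(-\tau)$ is its mirror image. By \eqref{density},
\[
1\le\fint_T|w(\bar x,x_d)-w(\bar x,-x_d)|\,dx+2\int_{\Omega\cap\{|x_d|>r\}}|\nabla w|\,b_y\,dx.
\]
As $b_y$ is bounded for $|x_d|>r$, the right side is continuous in $W^{1,1}(\Omega)$. So the inequality holds for $w=v$, and
\[
\fint_T|v(\bar x,x_d)-v(\bar x,-x_d)|\,dx\ge1-2J(y)\ge\tfrac12.
\]
The set $T$ and its mirror image lie in $B_{3r}((y,0))$ and have volume $\asymp r^d$. Thus $\fint_{B_{3r}((y,0))}|v-c|\gtrsim1$ uniformly in $c\in\R$ and $r$. Hence $(y,0)$ is a non-Lebesgue point, and Proposition~\ref{P} is proved. \qed

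\section{Models with power growth}\label{S5}

It remains to verify \eqref{small} for a minimizer. In this section $\gamma=2$.

\subsection{Double phase}
On $S_k$ we have $\delta-\rho\ge\delta/2>2^{-k-1}$, and $\delta-\rho$ is $2$-Lipschitz. Take a standard smooth cut-off $0\le\chi_k\le1$ that equals $1$ on $S_k$ and is supported in the $2^{-k-2}$-neighbourhood of $S_k$. Then
\begin{equation}\label{cutoff}
\chi_k=0\ \text{ on }\{\delta\le\rho\},\qquad\|\chi_k\|_{C^\alpha}\lesssim2^{\alpha k}\ \text{ for each }\alpha\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
The hypothesis says that $\alpha<\theta(q-p)$. Choose $\kappa$ with $\alpha<\kappa<\theta(q-p)$ and put
\[
a=\sum_{k\ge1}2^{-\kappa k}\chi_k.
\]
By \eqref{cutoff} the series converges in $C^\alpha(\overline\Omega)$, and $a=0$ on $\{\delta\le\rho\}$. Also $a\gtrsim R^\kappa$ on $S$. Lemma~\ref{L:ub}(a) gives $a|\nabla u|^q=0$ almost everywhere, so
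\[
\F(\eta u)=\frac{\eta^p}p\int_\Omega|\nabla u|^p\,dx\lesssim\eta^p.
\]
Let $v$ be a minimizer in $\eta u_0+W_0^{1,1}(\Omega)$, as in Section~\ref{S21}. It is bounded and has finite energy, so $v\in W^{1,p}(\Omega)$. By \eqref{holder} with $s=q$,
\begin{equation}\label{final}
\int_\Omega|\nabla v|\,b\,dx\lesssim\Big(\int_SR^\kappa|\nabla v|^q\,dx\Big)^{1/q}\lesssim\F(v)^{1/q}\le\F(\eta u)^{1/q}\lesssim\eta^{p/q}.
\end{equation}
Since $p<q$, condition \eqref{small} holds for large $\eta$. Proposition~\ref{P} gives (i) and (ii).
\end{proof}

\subsection{Piecewise constant variable exponent}
\begin{proof}[Proof of Theorem~\ref{T3}]
Use the construction with $p=p_-$. Let $p(x)=p_-$ on $\{\delta<\rho\}$ and $p(x)=p_+$ elsewhere. Again $\F(\eta u)\lesssim\eta^{p_-}$, and \eqref{final} holds with $q=p_+$ and $\kappa=0$.
\end{proof}

\section{Models with logarithmic contrast}\label{S6}

Here we adjust $\gamma$ and use the following substitute for \eqref{holder}.

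\begin{lemma}\label{L:log}
For each $\lambda>1$ there are $\varepsilon,C>0$ with the following property. Let $\eta,M>0$ and $\tau_k=\varepsilon\eta k^{-\lambda}G_k$. Suppose that
\begin{equation}\label{contrast}
\varphi(x,\tau_k)\ge Mk^{\gamma+\lambda(p-1)}\tau_k^p\qquad\text{for all }k\ge1\text{ and }x\in S_k.
\end{equation}
Then every $v\in W^{1,1}(\Omega)$ satisfies
\[
\int_\Omega|\nabla v|\,b\,dx\le\eta\Big(\frac1{16}+\frac{C\F(v)}{M\eta^p}\Big).
\]
\end{lemma}

\begin{proof}
By convexity, $t\le\tau_k+\tau_k\varphi(x,t)/\varphi(x,\tau_k)$ for all $t\ge0$. Put $t=|\nabla v|$, multiply by $b$, integrate over $S_k$ and sum over $k$. The first term contributes $\lesssim\sum|A_k|H_k\tau_k\lesssim\varepsilon\eta\sum k^{-\lambda}$. We fix $\varepsilon$ so that this contribution is at most $\eta/16$. For the second term use \eqref{contrast} and the identity
\[
\tau_kH_k=(\varepsilon\eta)^{1-p}k^{\gamma+\lambda(p-1)}\tau_k^p,
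\]
which follows from \eqref{scales}.
\end{proof}

So a minimizer in $\eta u_0+W_0^{1,1}(\Omega)$ satisfies \eqref{small} whenever \eqref{contrast} holds and $\F(\eta u)/(M\eta^p)$ is small enough.

To check moduli of continuity, let $\omega$ be increasing, with $\omega(t)/t$ decreasing up to a constant factor. Suppose that $f=0$ on $K$, that $f$ is smooth off $K$, and that
\begin{equation}\label{modulus}
|f|+R|\nabla f|\lesssim\omega(R)\qquad\text{in }\Omega\setminus K.
\end{equation}
Then $|f(x)-f(x')|\lesssim\omega(|x-x'|)$. Indeed, if $R(x)\le2|x-x'|$, estimate the two values separately. Otherwise $R\ge|x-x'|$ on the segment from $x$ to $x'$, and the mean value theorem applies. Note also that $R\asymp2^{-k}$ on the support of $\chi_k$, so these supports have bounded overlap.

\subsection{Borderline double phase}
\begin{proof}[Proof of Theorem~\ref{T2}]
Increasing $\varkappa$ slightly, we may assume $\varkappa>0$. Since $\alpha+\beta>p+\varkappa$, we can choose $\gamma$ and $\lambda>1$ with
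\[
\gamma+\beta>1,\qquad\gamma+\lambda(p-1)\le\alpha-\varkappa.
\]
Let $\eta=1$ and $a=L\sum_kk^{-\varkappa}\chi_k$ with $L>0$. This weight satisfies \eqref{modulus} with $\omega(t)=\log^{-\varkappa}(e+1/t)$. It vanishes on $\{\delta\le\rho\}$, and $\log(e+G_k)\asymp k$. Hence, independently of $L$,
\[
\F(u)\lesssim\sum_k|A_k|\,G_k^p\,k^{-\beta}\lesssim\sum_kk^{-\gamma-\beta}<\infty.
\]
Also $\log(e+\tau_k)\asymp k$, so $\varphi(x,\tau_k)\gtrsim Lk^{\alpha-\varkappa}\tau_k^p$ on $S_k$. Thus \eqref{contrast} holds with $M\asymp L$. Take $L$ large and apply Proposition~\ref{P}.
\end{proof}

\subsection{Continuous variable exponent}
\begin{proof}[Proof of Theorem~\ref{T4}]
Use the construction with $p=p_0$. Increasing $\varkappa$ only changes the constant in $C\sigma$, so we may assume $2\theta\varkappa>p_0$. This is the hypothesis of the last assertion. It allows us to choose $\gamma$ and $\lambda>1$ with
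\[
\gamma+\theta\varkappa>1,\qquad\gamma+\lambda(p_0-1)\le\theta\varkappa.
\]
One factor of $K$ is $\{0\}$, so $K$ lies in a coordinate hyperplane.

By \cite[Chapter~VI, Theorem~2]{Ste70} there is a function $\Delta$, smooth off $K$, with $\Delta\asymp\dist(\cdot,K)$ and $|\nabla\Delta|\lesssim1$. Multiplying it by a small constant, we achieve $\Delta\le\dist(\cdot,K)$ and $\sigma(\Delta)\le(p_0-1)/2$ in $\Omega$. Let $p(x)=p_0$ on $K$, and elsewhere put
\[
p(x)=p_0+(2\chi-1)\,\sigma(\Delta),\qquad\chi=1-\prod_k(1-\chi_k).
\]
We have $0<t\sigma'(t)\le\sigma(t)$ and $|\nabla\chi|\lesssim1/R$. So $p(\cdot)-p_0$ satisfies \eqref{modulus} with $\omega=\sigma$, and $|p(x)-p_0|\le\sigma(\dist(x,K))$.

On $A_k$ we have $\sigma(\Delta)=\varkappa k^{-1}\log_2k+O(1/k)$. By \eqref{scales} it follows that
\[
G_k^{\sigma(\Delta)}\asymp(\varepsilon k^{-\lambda}G_k)^{\sigma(\Delta)}\asymp k^{\theta\varkappa}\qquad\text{on }A_k.
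\]
Where $\nabla u\ne0$ the exponent is $p_0-\sigma(\Delta)$. Hence $\F(u)\lesssim\sum_kk^{-\gamma-\theta\varkappa}<\infty$, and by dominated convergence
\[
\eta^{-p_0}\F(\eta u)=\int_\Omega\eta^{-\sigma(\Delta)}\varphi(x,|\nabla u|)\,dx\to0\qquad\text{as }\eta\to\infty.
\]
On $S_k$ the exponent is $p_0+\sigma(\Delta)$, so $\varphi(x,\tau_k)\gtrsim k^{\theta\varkappa}\tau_k^{p_0}$ for $\eta\ge1$. Thus \eqref{contrast} holds with $M$ independent of $\eta\ge1$, and Proposition~\ref{P} applies for large $\eta$.

Finally, for any $\varepsilon'>0$ we have $p(x)+\varepsilon'\ge p_0+\varepsilon'/2$ in a neighbourhood $V$ of $K$. Since $v\notin W^{1,p_0+\varepsilon'/2}(V)$, we get $v\notin W^{1,p(\cdot)+\varepsilon'}(\Omega)$.
\end{proof}

\section{Comparison with the approach of \cite{BDS23}}\label{S7}

Several ingredients come from earlier work. Placing the gradient of a competitor in the weaker phase and taking large boundary data goes back to \cite{Zhi95,ELM04,FMM04}. The Cantor geometries and the function $b$ are from \cite{BDS20,BDS23}, and their logarithmic tuning is from \cite{BS23,BDS23}. On either side of $p=d$, our $u$ and $b$ are variants of the functions used there. An inequality of the type \eqref{climb} underlies the Lavrentiev gap in \cite{BDS20} and in \cite[Sections~8 and~9]{BDS23}. Averaging over curves is a classical device; see \cite{Fug57,Sem96}.

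The simplification lies in three points.
\begin{itemize}
\item In \cite{BDS23} the subdimensional and superdimensional cases have different competitors and different proofs, and each model is treated twice. With the product $K'\times K''$, the formulas for $u$, $b$ and $a$ are the same for every $p$, including $p=d$, and all their estimates reduce to \eqref{scales}.
\item There, the failure of higher integrability is extracted from lower bounds on the oscillation of the minimizer at small scales. For $p\ge d$ these require pointwise values at the endpoints of the pre-Cantor intervals and sums over the gaps. Here it follows from \eqref{climb} and the density of smooth functions in $W^{1,s}$.
\item The singular set is found there through restricted Riesz potentials, one-sided traces and the maximum principle. Here it is a sublevel set of $J$, and the jump comes from the fundamental theorem of calculus on the same curves.
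\end{itemize}

\begin{thebibliography}{FMM04}

\bibitem[BDS20]{BDS20} A.~Kh. Balci, L.~Diening, M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~180.

\bibitem[BDS23]{BDS23} A.~Kh. Balci, L.~Diening, M.~Surnachev, \emph{Scalar minimizers with maximal singular sets and lack of Meyers property}, arXiv:2312.15772.

\bibitem[BS23]{BS23} A.~Kh. Balci, M.~Surnachev, \emph{The Lavrentiev phenomenon in calculus of variations with differential forms}, arXiv:2305.04726.

\bibitem[BCM18]{BCM18} P.~Baroni, M.~Colombo, G.~Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~62.

\bibitem[BP17]{BP17} C.~J. Bishop, Y.~Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem[CM15]{CM15} M.~Colombo, G.~Mingione, \emph{Bounded minimisers of double phase variational integrals}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 219--273.

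\bibitem[DDP24]{DDP24} C.~De Filippis, F.~De Filippis, M.~Piccinini, \emph{Bounded minimizers of double phase problems at nearly linear growth}, arXiv:2411.14325.

\bibitem[ELM04]{ELM04} L.~Esposito, F.~Leonetti, G.~Mingione, \emph{Sharp regularity for functionals with $(p,q)$ growth}, J. Differential Equations \textbf{204} (2004), 5--55.

\bibitem[FMM04]{FMM04} I.~Fonseca, J.~Mal\'y, G.~Mingione, \emph{Scalar minimizers with fractal singular sets}, Arch. Ration. Mech. Anal. \textbf{172} (2004), 295--307.

\bibitem[Fug57]{Fug57} B.~Fuglede, \emph{Extremal length and functional completion}, Acta Math. \textbf{98} (1957), 171--219.

\bibitem[HO26]{HO26} P.~H\"ast\"o, J.~Ok, \emph{Optimal approximation results for non-standard growth functionals in the super-dimensional case}, arXiv:2611.15428.

\bibitem[Sem96]{Sem96} S.~Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

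\bibitem[Ste70]{Ste70} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[Zhi86]{Zhi86} V.~V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 675--710.

\bibitem[Zhi95]{Zhi95} V.~V. Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. \textbf{3} (1995), 249--269.

\end{thebibliography}

\end{document}
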